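\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\calJ}{\mathcal{J}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\del}{\delta}
\newcommand{\Del}{\Delta}
\newcommand{\eps}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\TV}{\mathrm{TV}}

\title{Validity and failure of the law of large numbers\\ for the many-server earliest-deadline-first queue}
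\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The many-server earliest-deadline-first queue with reneging is considered at fluid scale, with an arbitrary service time distribution. Atar, Biswas and Kaspi proved a law of large numbers when the service density is essentially positive or the patience times are bounded away from zero. We show that the statement without such a hypothesis is false: the fluid model equations can have several solutions, and the scaled processes need not converge, even at a constant arrival rate. We then replace their hypotheses by much weaker ones. The law of large numbers holds for all arrival and deadline data if the service hazard rate is monotone near zero, or if the $L^1$ modulus of continuity of the service density near zero satisfies Osgood's condition. The latter condition is optimal. It also holds for every service distribution if the patience distribution function is $O(x)$ at zero and the arrival rate is mildly regular, and here the exponent one is optimal.

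\medskip\noindent{\bf AMS subject classifications:} 60F17, 60K25, 60G57, 68M20

\medskip\noindent{\bf Keywords:} many-server queues, earliest-deadline-first, fluid limits, measure-valued Skorohod map, non-uniqueness, Osgood condition
\end{abstract}

\section{Introduction}

This paper asks when the many-server queue with reneging, run under the {\it earliest-deadline-first} (EDF) policy, obeys a law of large numbers (LLN). The number $N$ of servers and the arrival rate grow together, and the candidate limit is given by a system of {\it fluid model equations} (FME). The LLN for this model is due to Atar, Biswas and Kaspi \cite{ABK}, and to our knowledge their theorem has not been extended. They assume that the service time distribution $G$ has a density, that its hazard rate is bounded or lower semicontinuous near the end of its support, and that the patience distribution $\pi$ does not vary with time. They also need one of two further conditions. Either the density is locally bounded away from zero off a finite set and the initial ages in service have no atoms, or $\pi$ vanishes near zero. This excludes, for example, exponential patience combined with service times that are deterministic or uniform on $[1,2]$.

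Under the first-come first-served policy no positivity condition is needed. Kaspi and Ramanan \cite{KR} and Reed \cite{Reed} treated the queue without reneging, the latter by a convolution equation that requires no smoothness of $G$. Reneging was added by Kang and Ramanan \cite{KaR}, Zhang \cite{Zhang} and Walsh Zu\~niga \cite{Zun}. Goldsztajn, Paganini and Ferragut \cite{GPF} recently obtained a fluid limit for a preemptive last-come first-served model with partial service. For EDF with a single server, see \cite{DLS,KLRS,ABK1} and especially \cite{ABKR}, which introduced the measure-valued Skorohod map used here. A many-server fluid model for the policy was proposed by Mandelbaum and Mom\v{c}ilovi\'c \cite{MM}. Atar and Shadmi \cite{AS} studied networks of single-server EDF queues. They pointed out that jobs arriving close to their deadlines may make a network sensitive to negligible perturbations.

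One would therefore like to have the theorem of \cite{ABK} with neither of the two further conditions. We disprove that statement and identify what can replace it.
\begin{itemize}
\item For every $G$ on $(0,\infty)$, and for general time-varying arrivals and deadlines, the scaled processes approach the set of solutions of the FME (Theorem \ref{thm:lln}).
\item The solution is unique, so that the LLN holds, under any one of five conditions (Theorem \ref{thm:uniq}). Two of them extend the conditions of \cite{ABK}. A third concerns only the behavior of $G$ near zero. A fourth concerns the behavior of $\pi$ near zero and allows every $G$. The fifth covers every $G$ and $\pi$ when the system starts empty and the arrival rate is nondecreasing.
\item Within the setting of \cite{ABK}, but without their two further conditions, uniqueness and the LLN can both fail (Theorem \ref{thm:cex}). The examples show that our Osgood condition on the service density is optimal, and that our condition on $\pi$ is optimal on the scale of powers.
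\end{itemize}

As in \cite{ABK}, uniqueness is proved locally in time. The argument there uses its hypotheses to control reneging of newly arrived customers over a short period. We instead decompose reneging over {\it tight intervals}, on which departures from the queue exactly match the customers who both arrive and expire in the interval. This notion comes from the interval feasibility criterion of deterministic scheduling \cite{Horn}. A perturbation of the service completions can change the reneging once in every tight interval, so reneging is not Lipschitz in the uniform norm. The uniqueness proofs bound the accumulated effect, and the counterexamples make it large.

Section \ref{sec:model} sets up the model and Section \ref{sec:main} states the results. Uniqueness is proved in Section \ref{sec:uniq} and convergence in Section \ref{sec:conv}. The counterexamples are built in Section \ref{sec:cex}.

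\medskip\noindent{\bf Notation.}
For $J=(s,t]$ write $|J|=t-s$ and $f(J)=f(s,t]=f_t-f_s$. Let $\|f\|_t=\sup_{0\le s\le t}|f_s|$, and let $\TV$ denote total variation. Distribution functions are identified with measures, and $(G*f)_t=\int_{[0,t]}f_{t-x}G(dx)$. The Skorohod map on the half-line is $\Gamma[\psi](t)=\psi_t-\inf_{0\le s\le t}(\psi_s\wedge0)$. It is $2$-Lipschitz for $\|\cdot\|_t$.

A {\it modulus} is a continuous, concave, nondecreasing function $\om$ on $\R_+$ that vanishes exactly at $0$. It is {\it Osgood} if $\int_0^1dh/\om(h)=\infty$. For such $\om$, Osgood's lemma says that a nondecreasing absolutely continuous $Z$ with $Z_{t_0}=0$ and $\dot Z\le C\om(CZ)$ a.e.\ vanishes after $t_0$. A function $f\in L^1(\R)$ {\it has $L^1$-modulus $\om$} if $\|f(\cdot+h)-f\|_{L^1}\le\om(h)$ for all $h>0$. Densities on $\R_+$ are extended by zero.

\section{Model and state dynamics}\label{sec:model}

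\subsection{Model description}

The $N$-th system has $N$ identical servers. Each customer not initially in service has an arrival time $a\ge0$ and a deadline $u>a$, and $u-a$ is its {\it patience}. Those with $a=0$ form the initial queue. Let $\al^N$ be the point measure of the pairs $(a,u)$, and put
\[
\al^N_t[0,x]=\al^N\{a\le t,\ u\le x\},\qquad E^N_t=\al^N\{a\le t\}<\infty .
\]
Thus $E^N$ counts the initial queue as well. Each customer initially in service has an age $w\ge0$ and a residual service time $z>0$. Let $\zeta^N$ be the point measure of the pairs $(w,z)$. The initial queue is empty if some server is initially idle.

Service is non-idling and non-preemptive, and a free server takes a waiting customer of earliest deadline. A customer still waiting at its deadline reneges. When events coincide, arrivals and completions are processed first, then admissions, then reneging. The $j$-th admission to service takes place at time $\gamma^N_j\le\infty$ and has service time $v_j$. The $v_j$ are i.i.d.\ with an arbitrary law $G$ on $(0,\infty)$, and are independent of $(\al^N,\zeta^N)$. The policy does not see service times, so attaching them to arrivals instead, as in \cite{ABK}, gives the same law.

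Let $K^N_t$ and $R^N_t$ count admissions and reneging in $(0,t]$. Let $\calQ^N_t$ be the point measure of the deadlines in the queue, and $\nu^N_t$ that of the ages in service. Define
\[
F^N_t=N-\zeta^N\{z>t\},\qquad S^N_t=F^N_t+\sum_j\ind_{\{\gamma^N_j+v_j\le t\}} .
\]
So $S^N_t$ is the initial number of idle servers plus the number of completions by time $t$. A bar denotes division by $N$.

\subsection{Pathwise relations}

The number of idle servers is $S^N-K^N$ and the queue length is $E^N-K^N-R^N$. Both are nonnegative and one of them is zero. Hence, for $s<t$,
\begin{equation}\label{pre1}
K^N=S^N\wedge(E^N-R^N),\qquad K^N(s,t]\le E^N(s,t]+S^N(s,t].
\end{equation}
Whenever a customer with deadline above $x$ leaves the queue, no customer with deadline at most $x$ remains in it. This is the complementarity condition of the Skorohod problem, so, as in \cite{ABKR,ABK},
\begin{equation}\label{pre2}
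\calQ^N_t[0,x]=\Gamma\big[\al^N_\cdot[0,x]-K^N-R^N\big](t),\qquad \calQ^N_t[0,t]=0 .
\end{equation}
Finally, a customer who reneges in $(s,t]$ has its deadline there, and either was waiting at time $s$ or arrived later. Thus
\begin{equation}\label{pre3}
R^N(s,t]\le\al^N\{s<u\le t\},\qquad R^N(s,t]\le\calQ^N_s[0,t]+\al^N\{a>s,\ u\le t\}.
\end{equation}

\section{Main results}\label{sec:main}

\subsection{Assumptions}

The {\it data} consist of $G$, a measure $\al$ on $\{0\le a<u<\infty\}$, and a measure $\zeta$ of mass at most one on $\R_+\times(0,\infty)$. Define $\al_t$ and $E_t$ as before, and let $F_t=1-\zeta\{z>t\}$. We always require that $E$ be finite and continuous on $\R_+$, that $E_0F_0=0$, and that $\al\{u=x\}=\zeta\{z=x\}=0$ for all $x$. Put
\[
\chi_T(h)=\al\{0<a\le T,\ u-a\le h\},
\]
and note that $\chi_T(h)\to0$ as $h\downarrow0$.

\begin{assumption}\label{as:conv}
In probability, $\bar\zeta^N\to\zeta$ weakly, and $\sup_{t\le T}\sup_x|\bar\al^N_t[0,x]-\al_t[0,x]|\to0$ for every $T$.
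\end{assumption}

Say that $\al$ has {\it product form} if on $\{a>0\}$ it is the image of $\la_a\,da\,\pi(dr)$ under $(a,r)\mapsto(a,a+r)$. Here $\la\ge0$ is Borel and locally bounded, and $\pi$ is a probability measure on $(0,\infty)$. Let $H=\sup\{x:G(x)<1\}$. Say that $\zeta$ is {\it standard} if $\zeta(dw,dz)=\nu_0(dw)G(w+dz)/(1-G(w))$ for a measure $\nu_0$ on $[0,H)$. This is the limit obtained when the initial customers have independent service times, conditioned to exceed their ages. The setting of \cite{ABK} is that of product form $\al$, standard $\zeta$ and absolutely continuous $G$.

\begin{assumption}\label{as:uniq}
At least one of the following holds.
\begin{enumerate}
\item[(a)] On some interval $[0,\del]$, the renewal measure $V=\sum_{n\ge1}G^{*n}$ has a density $f_1+f_2$. Here $f_1\ge0$ is nonincreasing and integrable on $(0,\del)$, and $f_2\in L^1(\R)$ vanishes on $(-\infty,0)$ and has an Osgood $L^1$-modulus.
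\item[(b)] $\al$ has product form, and $\pi[0,x]\le\om(x)$ for small $x$, where $\om$ is an Osgood modulus. For each $t_0\ge0$ there are $C,\del>0$ such that $\la_s\le C\la_t$ whenever $t_0<s\le t\le t_0+\del$.
\item[(c)] $\liminf_{h\downarrow0}h\log\chi_T(h)<0$ for every $T$.
\item[(d)] $\al$ has product form and $\zeta$ is standard with $\nu_0$ atomless. Moreover, $G$ has a density that is bounded away from zero near each point of $[0,H)$ outside a countable set.
\item[(e)] The system starts empty and $E$ is convex.
\end{enumerate}
\end{assumption}

Conditions (d) and (c) contain the first and second conditions of \cite{ABK}, respectively. The requirement on $\la$ in (b) holds if $\la$ is continuous and positive, or if it is monotone on a right neighborhood of each point. The requirement on $\pi$ holds if $\pi[0,x]=O(x\log(1/x))$.

\begin{remark}\label{rem:a}
Condition (a) depends only on $G$ near zero. Suppose that $G$ has a density $g$ on $[0,\del]$.

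(i) If $g\ind_{[0,\del]}$ has an Osgood $L^1$-modulus, then (a) holds with $f_1=0$ and $f_2=(g\ind_{[0,\del]})*(\del_0+V|_{[0,\del]})$. This includes every $g$ of bounded variation near zero, and in particular every $G$ with $G(\del)=0$.

(ii) If the hazard rate $g/(1-G)$ is monotone on $(0,\del)$, then (a) holds. If it is nondecreasing, then $g$ has bounded variation near zero. Otherwise, decrease $\del$ and continue the hazard rate beyond $\del$ as a positive constant, keeping it nonincreasing. This does not change $V$ on $[0,\del]$. By Brown's theorem \cite{Brown}, a distribution with nonincreasing hazard rate has a concave renewal function, so we may take $f_2=0$.

Thus (a) covers the deterministic, uniform, Pareto, lognormal and phase-type laws, and the gamma, beta and Weibull laws with all parameters.
\end{remark}

\subsection{Fluid model equations and statement of results}

\begin{definition}[FME]
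Let $K,R$ be continuous nondecreasing functions on $\R_+$, or on $[0,T]$, vanishing at $0$. Put
\begin{equation}\label{defs}
S=F+G*K,\qquad M=K+R,\qquad \calQ_t[0,x]=\Gamma\big[\al_\cdot[0,x]-M\big](t),
\end{equation}
and define the age measure by
\begin{equation}\label{nu}
\langle f,\nu_t\rangle=\int f(w+t)\ind_{\{z>t\}}\,\zeta(dw,dz)+\int_0^tf(t-s)(1-G(t-s))\,dK_s .
\end{equation}
We say that $(K,R)$, or $(\calQ,\nu,K,R)$, solves the FME if
\begin{align}
&K=S\wedge(E-R),\label{F1}\\
&\calQ_t[0,t]=0\quad\text{for all }t,\label{F2}\\
&\text{for $dR$-a.e.\ }t,\quad\calQ_t[0,x]>0\ \text{ for all }x>t.\label{F3}
\end{align}
\end{definition}

Write $Q=E-M$ for the queue length and $I=S-K=1-\langle1,\nu\rangle$ for the idle capacity. Then \eqref{F1} says that $Q\ge0$, $I\ge0$ and $QI=0$.

In the setting of \cite{ABK}, these equations are equivalent to the FME given there. Indeed, by \cite[Theorem 4.1 and Corollary 4.4]{KR}, their transport equation is equivalent to \eqref{nu}, and their departure process equals $S-S_0$. Their balance and non-idling equations then reduce to \eqref{F1}. Their conditions on $\calQ$ are \eqref{defs}, \eqref{F2} and \eqref{F3}. Their remaining requirement, that reneging occurs only when all servers are busy, follows from \eqref{F3}.

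\begin{theorem}\label{thm:uniq}
Under Assumption \ref{as:uniq}, the FME have at most one solution on any interval $[0,T]$.
\end{theorem}

Paths are given the topology of locally uniform convergence, with the Prohorov metric on measures.

\begin{theorem}\label{thm:lln}
Under Assumption \ref{as:conv}, the set of solutions of the FME on $\R_+$ is nonempty, and the distance from $(\bar\calQ^N,\bar\nu^N,\bar K^N,\bar R^N)$ to this set tends to zero in probability. If Assumption \ref{as:uniq} also holds, the scaled processes converge in probability to the unique solution.
\end{theorem}

These two theorems contain the two main theorems of \cite{ABK}.

To state the negative result, let $G$ have a density $g$ and a bounded hazard rate, and let $\la$ take values in $(0,1]$. Consider product form data with an empty initial queue and standard $\zeta$ with $\nu_0=\del_1$. Call $(G,\la,\pi)$ {\it unstable} if there are $T,c_*>0$ such that:
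\begin{itemize}
\item the FME have a solution with $R_T=0$ and a solution with $R_T\ge c_*$;
\item there are two sequences of systems with Poisson arrivals and i.i.d.\ patience times, both satisfying Assumption \ref{as:conv} with these data, such that $\bar R^N_T\to0$ in probability for the first and $\p(\bar R^N_T\ge c_*)\to1$ for the second.
\end{itemize}
Interlacing the two sequences gives one that meets the standing assumptions of \cite{ABK} and does not converge in distribution.

\begin{theorem}\label{thm:cex}
\begin{enumerate}
\item Let $\om$ be any modulus that is not Osgood. There is an unstable triple with $\la\equiv1$ such that $g$ is continuous on $[0,1]$ and $g\ind_{[0,1]}$ has $L^1$-modulus $\om$.
\item Let $\pi[0,x]\ge x^\beta$ for small $x$, where $0<\beta<2$. There is an unstable triple with this $\pi$ such that $g$ is H\"older continuous on $[0,1]$ of every order less than one. If $\beta<1$, one can take $\la\equiv1$.
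\end{enumerate}
\end{theorem}

Part 2 applies to exponential patience, so the requirement on $\la$ in (b) cannot be dropped. Combining the three theorems with Remark \ref{rem:a} gives two exact criteria. Here the LLN means convergence for every sequence satisfying Assumption \ref{as:conv}.

\begin{corollary}
\begin{enumerate}
\item Fix a modulus $\om$. The LLN holds for all data in which $G$ has a density near zero with $L^1$-modulus $\om$ if and only if $\om$ is Osgood.
\item Let $\la\equiv1$ and let $\pi$ be a Weibull law. The LLN holds for all $G$ and all initial conditions if and only if the shape parameter is at least one.
\end{enumerate}
\end{corollary}

We do not characterize the individual data for which the solution is unique. We also do not know whether the Osgood condition in (b) is optimal on the logarithmic scale.

\section{Uniqueness of solutions to the FME}\label{sec:uniq}

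\subsection{Tight intervals}

In this section, give the initial queue arrival times that are uniform on $[-1,0]$ and independent of the deadlines. Set $K=R=0$ and $S=S_0$ on $[-1,0]$. Nothing changes at times $t\ge0$, all paths are continuous on $[-1,\infty)$, and
\[
\calQ_t[0,x]=\max_{-1\le s\le t}\big(\al\{s<a\le t,\ u\le x\}-M(s,t]\big)\le Q_t .
\]
For $J=(s,t]$ let $A(J)=A(s,t]=\al\{a>s,\ u\le t\}$. Then \eqref{F2} is equivalent to
\begin{equation}\label{hall}
A(J)\le M(J)\quad\text{for every interval }J .
\end{equation}
Call $J$ {\it tight} if $Q>0$ on $J$ and $A(J)=M(J)$. In that case $I=0$ on the closure of $J$, so $R(J)=A(J)-S(J)$. If two tight intervals $J,J'$ intersect, their union is tight, by \eqref{hall} and
\[
A(J\cup J')\ge A(J)+A(J')-A(J\cap J')\ge M(J\cup J').
\]

\begin{lemma}\label{lem:tight}
Let $(K,R)$ solve the FME.
\begin{enumerate}
\item For $t,\eps>0$ there are finitely many disjoint tight intervals in $[-1,t]$ that carry all but $\eps$ of the mass $R_t$.
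\item If $Q_{t_0}=0$ and $t_0\le s<t$, then $R(s,t]\le\al\{a>t_0,\ s<u\le t\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use two elementary facts. A union of nondegenerate intervals is the union of countably many of them. Every finite family of intervals has a subfamily with the same union that covers no point more than twice.

1. Let $v\in(0,t]$ be a time at which the property in \eqref{F3} holds. For $x>v$, let $s_x<v$ be the last zero of $\calQ_\cdot[0,x]$ before $v$. Then $Q>0$ on $(s_x,v]$ and
\begin{equation}\label{exc}
M(s_x,v]<\al\{s_x<a\le v,\ u\le x\}.
\end{equation}
As $x\downarrow v$, $s_x$ increases to some $s\le v$. If $s<v$, passing to the limit in \eqref{exc} and using \eqref{hall} shows that $(s,v]$ is tight.

Consider the set of times $v$ for which $s=v$, and fix $h>0$. For each of them choose $x$ with $s_x>0$ and $x-s_x\le h$. By \eqref{exc},
\[
R(s_x,v]\le\al\{s_x<a\le v,\ u-a\le h\}.
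\]
By the two facts above, the union of these intervals has $dR$-measure at most $2\chi_t(h)$. Letting $h\downarrow0$ shows that the set is $dR$-null.

So on $[0,t]$ the measure $dR$ is carried by countably many tight intervals in $[-1,t]$. Keep finitely many of them and merge those that intersect.

2. Let $(s_0,s_1]$ be an interval from part 1 that meets $(s,t]$. Since $Q_{t_0}=0$, we have $s_0\ge t_0$. With $s_2=s_0\vee s$, \eqref{hall} gives
\[
R(s_2,s_1]\le M(s_0,s_1]-M(s_0,s_2]\le A(s_0,s_1]-A(s_0,s_2]\le\al\{a>t_0,\ s_2<u\le s_1\}.
\]
Sum over the intervals and let $\eps\downarrow0$.
\end{proof}

\subsection{Comparison of two solutions}

Let $(K^i,R^i)$, $i=1,2$, be solutions on $[0,T]$ that agree on $[0,t_0]$, where $0\le t_0<T$. Write $\Del K=K^1-K^2$, and similarly for the other paths. By continuity, Theorem \ref{thm:uniq} follows once we show that the solutions agree on $[t_0,t_0+\del]$ for some $\del>0$.

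\begin{lemma}\label{lem:comp}
For $t>t_0$ and $\eps>0$ there are $\tau\in[t_0,t]$ and a finite family $\calJ$ of disjoint subintervals of $(\tau,t]$ such that $\Del I\ge0$ on $(\tau,t]$ and
\begin{equation}\label{comp}
\Del R_t\le\|\Del S\|_t+\sum_{J\in\calJ}\Del R(J)+\eps .
\end{equation}
On each $J\in\calJ$ we have $I^1=I^2=0$. For every subinterval $J'\subset J$, possibly empty,
\begin{equation}\label{sub}
\Del R(J)\le A(J)-A(J')+S^2(J')-S^1(J).
\end{equation}
In particular,
\begin{equation}\label{two}
\Del R(J)\le-\Del S(J)\qquad\text{and}\qquad\Del R(J)\le A(J)-S^1(J).
\end{equation}
\end{lemma}

\begin{proof}
Take the intervals of Lemma \ref{lem:tight}(1) for solution 1. Let $\tau=\sup(\{t_0\}\cup\{s\le t:\Del I_s<0\})$. If $\tau>t_0$, then $Q^2_\tau=0$ and $\Del I_\tau\le0$ by continuity. If $\tau$ is interior to one of the intervals, call that interval $(s,\tau']$. Otherwise put $\tau'=\tau$. We claim that $\Del R_{\tau'}\le-\Del S_{\tau'}$.

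If $\tau'=\tau=t_0$, both sides vanish. If $\tau'=\tau>t_0$, the identity $R+S=E+I-Q$ gives $\Del R_\tau+\Del S_\tau=\Del I_\tau-Q^1_\tau\le0$.

Now let $s<\tau<\tau'$. Tightness gives $M^1_{\tau'}=M^1_s+A(s,\tau']$. If $\tau=t_0$, then $M^1_s=M^2_s$, and \eqref{hall} gives $M^1_{\tau'}\le M^2_{\tau'}$. If $\tau>t_0$, then $M^2_\tau=E_\tau$, and again
\[
M^1_{\tau'}\le E_s+A(s,\tau']\le E_\tau+A(\tau,\tau']\le M^2_{\tau'}.
\]
Since $K^1_{\tau'}=S^1_{\tau'}$ and $K^2\le S^2$, the claim follows.

Let $\calJ$ consist of the intervals contained in $(\tau',t]$. Then \eqref{comp} follows from the claim, because $R^2$ is nondecreasing. On $J\in\calJ$ we have $0\le I^2\le I^1=0$. Hence $R^2(J)\ge A(J')-S^2(J')$ by \eqref{hall}, while $R^1(J)=A(J)-S^1(J)$. This is \eqref{sub}.
\end{proof}

From now on $t\in(t_0,t_0+\del]$, where $t_0+\del\le T$ and $G(\del)\le1/6$. We decrease $\del$ when needed. Put $y_t=\|\Del R\|_t$. By \eqref{defs} and \eqref{F1}, $\|\Del S\|_t\le\|\Del K\|_t/6$ and $|\Del K|\le|\Del S|\vee|\Del R|$. Therefore
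\begin{equation}\label{basic}
\|\Del K\|_t\le y_t,\qquad\|\Del S\|_t\le y_t/6,\qquad\|\Del I\|_t\le2y_t,
\end{equation}
and it suffices to show that $y=0$. Suppose that $B_t$ is nondecreasing and bounds the sum in \eqref{comp}, for every $\eps$ and for both labelings of the solutions. Then \eqref{comp} and \eqref{basic} give
\begin{equation}\label{princ}
y_t\le2B_t .
\end{equation}

Two situations are immediate. If $I_{t_0}>0$, then $Q^1=Q^2=0$ near $t_0$, so $y=0$ there by \eqref{F3}. If $I^1=I^2=0$ on $[t_0,t_0+\del]$, then $\Del K=\Del S$ there, which forces $\Del S=0$. By \eqref{two} we may then take $B=0$. The second situation covers the case $Q_{t_0}>0$. We may thus assume that
\[
Q_{t_0}=I_{t_0}=0 .
\]

\subsection{Uniqueness under condition (a)}

Iterating $\Del S=G*\Del S-G*\Del I$ gives $\Del S=-V*\Del I=-W^1-W^2$, where $W^i=f_i*\Del I$. By \eqref{two}, the sum in \eqref{comp} is at most $\sum_{J}W^1(J)+\TV(W^2;[t_0,t])$.

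Let $J=(s,s']\in\calJ$. Since $\Del I=0$ on $J$ and $\Del I\ge0$ on $(\tau,s]$, the monotonicity of $f_1$ gives
\[
W^1(J)=-\int_{t_0}^s[f_1(s-v)-f_1(s'-v)]\Del I_v\,dv\le2y_t\int_{t_0}^\tau[f_1(s-v)-f_1(s'-v)]\,dv .
\]
The intervals are disjoint and lie to the right of $\tau$, so the brackets sum to at most $f_1(\tau-v)$. Hence $\sum_JW^1(J)\le2y_t\int_0^\del f_1\le y_t/4$ for small $\del$.

Let $\om$ be the Osgood modulus of $f_2$, and put $Z_t=\int_{t_0}^ty_s\,ds$. If $Z_t>0$, define $\tilde f(x)=Z_t^{-1}\int_0^{Z_t}f_2(x-h)\,dh$. Then $\|f_2-\tilde f\|_{L^1}\le\om(Z_t)$ and $\|\tilde f'\|_{L^1}\le\om(Z_t)/Z_t$. Splitting $f_2=(f_2-\tilde f)+\tilde f$, we get
\[
\TV(W^2;[t_0,t])\le\om(Z_t)\TV(\Del I;[0,T])+\frac{\om(Z_t)}{Z_t}\int_{t_0}^t|\Del I_s|\,ds\le C\om(Z_t).
\]
Here $C$ is finite because each $I^i$ is a difference of monotone functions. The bound is trivial if $Z_t=0$. Now \eqref{princ} gives $\dot Z_t=y_t\le4C\om(Z_t)$, and Osgood's lemma gives $y=0$. \qed

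\subsection{Uniqueness under condition (b)}

Here we compare the solutions by a shift in time, which is preserved by convolution with any $G$. Let $\la^*_t=\sup_{t_0<s\le t}\la_s\le C\la_t$. Choose $\del$ so that $\pi[0,x]\le\om(x)$ on $[0,\del]$ and $32C\om(\del)\le1$. By Lemma \ref{lem:tight}(2), on $(t_0,t_0+\del]$,
\[
dR^i_t\le\la^*_t\pi[0,\del]\,dt\le\tfrac12\la_t\,dt .
\]
Hence $y_t\le(t-t_0)\la^*_t$, and $P^i=E-R^i$ satisfies $dP^i_t\ge\frac12\la_t\,dt$. With $0/0=0$, define the finite nondecreasing function
\[
\eta_t=2C\sup_{t_0<s\le t}y_s/\la^*_s,\qquad\eta_{t_0}=0 .
\]

Fix $t$ and write $\eta=\eta_t$. We claim that
\begin{equation}\label{shift}
S^1_s\le S^2_{s+\eta}\quad\text{and}\quad S^2_s\le S^1_{s+\eta}\qquad\text{for }t_0\le s\le t-\eta .
\end{equation}
For $t_0<s\le t-\eta$ we have $P^2_{s+\eta}-P^2_s\ge\eta\la^*_s/(2C)\ge y_s$, so $P^1_s\le P^2_{s+\eta}$. Let $\phi=\sup_{0\le s\le t-\eta}(K^1_s-K^2_{s+\eta})^+$. Only times $s>t_0$ contribute to $\phi$, and $F$ is nondecreasing. Hence $S^1_s-S^2_{s+\eta}\le G(\del)\phi$ for $s\le t-\eta$. Since $K^i=S^i\wedge P^i$, we obtain $\phi\le\phi/6$. So $\phi=0$, and \eqref{shift} follows by symmetry.

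Let $J=(s,s']\in\calJ$, and now take $\eta=\eta_{s'}$. If $|J|>2\eta$, put $J'=(s+\eta,s'-\eta]$. Then $S^2(J')\le S^1(J)$ by \eqref{shift}. A customer counted in $A(J)$ but not in $A(J')$ has patience at most $|J|$, and either arrives in $(s,s+\eta]$ or expires in $(s'-\eta,s']$. So \eqref{sub} gives $\Del R(J)\le2\eta\la^*_t\om(|J|)$. If $|J|\le2\eta$, we use $\Del R(J)\le A(J)\le|J|\la^*_t\om(|J|)$. In both cases
\[
\Del R(J)\le\la^*_t\,(2\eta_{s'}\wedge|J|)\,\om(|J|).
\]
If $\eta_{s'}\le2\eta_s$, concavity of $\om$ bounds this by $\la^*_t|J|\om(2\eta_{s'})\le\la^*_t\int_J\om(4\eta_v)\,dv$. If $\eta_{s'}>2\eta_s$, it is at most $4\la^*_t\om(\del)(\eta_{s'}-\eta_s)$. With $Z_t=\int_{t_0}^t\om(4\eta_v)\,dv$, we may therefore take $B_t=\la^*_t(Z_t+4\om(\del)\eta_t)$.

By \eqref{princ}, $\eta_t\le4CZ_t+16C\om(\del)\eta_t$, so $\eta_t\le8CZ_t$. Hence $\dot Z\le\om(32CZ)$ a.e. Osgood's lemma gives $Z=0$, so $\eta=0$ and $y=0$. \qed

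\subsection{Uniqueness under conditions (c), (d) and (e)}

{\it Condition (c).} Fix $h>0$ and let $Y_n=y_{t_0+(nh\wedge\del)}$. By \eqref{two}, the intervals of length at most $h$ contribute at most $\chi_T(h)$ to the sum in \eqref{comp}. A longer interval $(s,s']$ contributes at most $y_{s'}/3$, by \eqref{two} and \eqref{basic}. Each interval $(t_0+(m-1)h,t_0+mh]$ contains at most one such endpoint $s'$. So \eqref{princ} gives
\[
Y_n\le2\chi_T(h)+\tfrac23\sum_{m=1}^nY_m,
\]
and by induction $Y_n\le6\chi_T(h)3^{n-1}$. Thus $y_{t_0+\del}\le6\chi_T(h)3^{\del/h}$. For small $\del$, the right side tends to zero along a sequence $h\downarrow0$.

\medskip\noindent
{\it Condition (d).} Since $I_{t_0}=0$ and $K$ is continuous, \eqref{nu} shows that $\nu_{t_0}$ is an atomless probability measure on $[0,H)$. Hence there are an interval $O$ with $\nu_{t_0}(O)>0$ and a constant $c>0$ such that the density of $G$ is at least $c$ on $O+[0,\del]$, for small $\del$. For $J=(s,s']\in\calJ$, discard the customers admitted after $t_0$ to get
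\[
S^1(J)\ge\int\frac{G(x+s'-t_0)-G(x+s-t_0)}{1-G(x)}\,\nu_{t_0}(dx)\ge c\,\nu_{t_0}(O)|J| .
\]
On the other hand, $A(J)\le\|\la\|_T\,\pi[0,\del]\,|J|$. For small $\del$, \eqref{two} allows us to take $B=0$.

\medskip\noindent
{\it Condition (e).} Consider either solution. As $I$ is continuous and of bounded variation, $dI$ vanishes on $\{I=0\}$, so $dK=dS$ there. On the open set $\{I>0\}$ we have $dK=dE$, by \eqref{F1} and \eqref{F3}. The empty start gives $dS=G*dK$, and convexity gives $G*dE\le dE$. So the measure $\mu=(dK-dE)^+$ satisfies $\mu\le G*\mu$, and iteration gives $\mu=0$. Therefore $dS\le dE$, and $dI=dS-dE\le0$ on $\{I>0\}$. As $I_{t_0}=0$, both $I^1$ and $I^2$ vanish after $t_0$, and this situation has already been treated.

\medskip\noindent
This completes the proof of Theorem \ref{thm:uniq}. \qed

\section{Compactness and characterization of limits}\label{sec:conv}

Theorem \ref{thm:lln} follows from Theorem \ref{thm:uniq} and the next result.

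\begin{proposition}\label{prop:conv}
Let Assumption \ref{as:conv} hold. Every subsequence has a further subsequence along which, almost surely, $(\bar\calQ^N,\bar\nu^N,\bar K^N,\bar R^N)$ is relatively compact and all its limit points solve the FME.
\end{proposition}

\begin{proof}
{\it Step 1: the service noise.} Fix $t$ and a Borel function $f$ with $0\le f\le1$. The time $\gamma^N_j$ is determined by $(\al^N,\zeta^N)$ and $v_1,\ldots,v_{j-1}$. So the variables
\[
\ind_{\{\gamma^N_j\le t\}}f(t-\gamma^N_j)\big(\ind_{\{\gamma^N_j+v_j>t\}}-1+G(t-\gamma^N_j)\big),\qquad j\ge1,
\]
are martingale differences bounded by one, and they vanish for $j>E^N_t$. Given $(\al^N,\zeta^N)$, their sum has second moment at most $E^N_t$. Consequently, in probability,
\begin{equation}\label{noise}
\langle f,\bar\nu^N_t\rangle-\int f(w+t)\ind_{\{z>t\}}\,d\bar\zeta^N-\int_{[0,t]}f(t-s)(1-G(t-s))\,d\bar K^N_s\to0 .
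\end{equation}
For $f=1$ this says that $\bar S^N_t-\bar F^N_t-(G*\bar K^N)_t\to0$.

Pass to a subsequence along which, almost surely, the limits in Assumption \ref{as:conv} hold and \eqref{noise} holds for all rational $t\ge0$ and all $f(x)=e^{-qx}$ with rational $q\ge0$. Fix such a sample point. By Helly's theorem, any further subsequence has one along which $\bar K^N,\bar R^N,\bar S^N$ converge at every point to nondecreasing functions $K,R,S$. We show that this convergence is locally uniform and that the limit solves the FME.

{\it Step 2: continuity.} The first bound in \eqref{pre3} shows that $R$ is continuous. Extend $K,S,E,F$ to negative times by their values at $0$. By bounded convergence, $S=F+G*K$ at rational times. Both sides are monotone, so they have the same one-sided limits everywhere. By \eqref{pre1}, the jump $j(t)=K_{t+}-K_{t-}$ satisfies
\[
j(t)\le S_{t+}-S_{t-}=\int j(t-x)\,G(dx).
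\]
Choose $\del>0$ with $G(\del)<1$. If $j=0$ on $(-\infty,t_0]$, then the supremum of $j$ over $(t_0,t_0+\del]$ is at most $G(\del)$ times itself, and so is zero. By induction $K$ is continuous. Hence $S=F+G*K$ everywhere and $S$ is continuous. By monotonicity, the convergence of $\bar K^N,\bar R^N,\bar S^N$ is locally uniform.

{\it Step 3: the queue.} By \eqref{pre2} and the Lipschitz property of $\Gamma$, $\bar\calQ^N_t[0,x]\to\calQ_t[0,x]$ uniformly in $x$ and locally uniformly in $t$. The limit is jointly continuous in $(t,x)$. Thus \eqref{F1}, \eqref{F2} and the second bound in \eqref{pre3} hold in the limit.

For \eqref{F3}, fix $T,\del>0$ and consider the compact set $D=\{t\le T:\calQ_t[0,t+\del]=0\}$. For $h\le\del$, cover $D$ by finitely many intervals $[t_i,t_i+h]$ with $t_i\in D$ and disjoint interiors. The second bound in \eqref{pre3} gives
\[
\int_DdR\le\sum_i\al\{a>t_i,\ u\le t_i+h\}\le\chi_{T+\del}(h),
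\]
which tends to zero with $h$. The set where the property in \eqref{F3} fails is a countable union of such sets $D$.

{\it Step 4: the ages.} The measure $dK$ is atomless, $G$ has countably many jumps, and $\zeta\{z=t\}=0$. So \eqref{noise} gives $\langle f,\bar\nu^N_t\rangle\to\langle f,\nu_t\rangle$ for rational $t$ and $f(x)=e^{-qx}$ as above. Ages grow at unit rate and are added or removed only by admissions and completions. Hence
\[
|\langle f,\bar\nu^N_t\rangle-\langle f,\bar\nu^N_s\rangle|\le q(t-s)+\bar K^N(s,t]+\bar S^N(s,t].
\]
By \eqref{nu}, $\nu$ satisfies the same bound with $K$ and $S$. The convergence is therefore locally uniform in $t$. These functions $f$ determine weak convergence, so $\bar\nu^N\to\nu$ locally uniformly.
\end{proof}

\section{Non-uniqueness and failure of the limit}\label{sec:cex}

We build a solution that alternates rapidly between idleness and queueing, and repeatedly comes to the verge of reneging. A small loss of customers lowers the cumulative admissions during its idle phases, but hardly during its busy phases. The service density is tuned so that this oscillation causes a shortage of completions exactly when reneging is imminent. The loss then grows. Infinitely many scales, accumulating at time zero, let it grow from nothing.

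\subsection{The data}

Given $\pi$, let $\Pi(x)=\int_0^x\pi[0,v]\,dv$, a convex function. For $k\ge k_0$ we use integer powers of two $d_k,\ell_k$, numbers $\theta_k\in(0,1]$ and positive integers $b_k$. Put
\[
p_k=\frac{\ell_k}{d_k},\qquad r_k=\frac{\theta_k\ell_k}{8},\qquad c_k=\frac{\Pi(\ell_k)}{\ell_k},\qquad T_k=33\sum_{j\ge k}b_jd_j,\qquad T=T_{k_0}.
\]
We require that
\begin{equation}\label{P1}
d_{k+1}\le\frac{d_k}{128},\qquad p_{k+1}\le\frac{p_k}{128},\qquad p_k\le\frac1{16},\qquad 2^{b_k}r_{k+1}\ge r_k,\qquad T<1 .
\end{equation}
For each integer $i$ with $d_k/2\le8\ell_ki<d_k$, place a symmetric tent function of height $64p_k/d_k$ on the interval $8\ell_ki+[\frac52\ell_k,3\ell_k]$. Let $g_k$ be the sum of these $1/(16p_k)$ tents. Then
\begin{equation}\label{gk}
\operatorname{supp}g_k\subset[d_k/2,d_k],\qquad\int g_k=p_k,\qquad\TV(g_k)=8/d_k .
\end{equation}
On $[0,1]$ let $G$ have density $g=\sum_{k\ge k_0}g_k$. Note that $G(1)<1$. We require further that
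\begin{equation}\label{P2}
\begin{gathered}
p_k/d_k\to0,\qquad\pi[0,4\ell_k]\le\tfrac12,\qquad6G(T_k)\le\theta_k,\\
3\theta_kp_k+3\big(G(T_k)-p_k\big)\le c_k .
\end{gathered}
\end{equation}
In particular, $g$ is continuous on $[0,1]$, $G(T)\le1/6$ and $0<c_k\le1/2$. Parameters satisfying \eqref{P1} and \eqref{P2} are given in Section \ref{sec:par}.

A {\it cell} of type $(\ell,\theta,c)$, with $0<c\le\frac12$, is a time interval of length $4\ell$ on which $\la=\theta$ and on whose four quarters
\[
\dot S=\theta/2,\qquad\theta c,\qquad\theta(3-c),\qquad\theta/2 .
\]
Put $X=E-S$, where $\dot E=\la$. If $X=0$ at the start of a cell, then $X/(\theta\ell)$ equals $\frac12,\ \frac32-c,\ -\frac12,\ 0$ at the ends of the quarters. Measuring time from the start of the cell,
\begin{equation}\label{cell}
X\ge\theta\ell/4\ \text{ on }[\ell,\tfrac52\ell],\qquad X\le-\theta\ell/4\ \text{ on }[3\ell,\tfrac72\ell].
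\end{equation}

Call $(T_{k+1},T_k]$ {\it stage $k$}, and divide it into $b_k$ {\it blocks} of length $33d_k$. Divide each block into cells of length $4\ell_k$. These are either {\it quiet}, of type $(\ell_k,\theta_k,\frac12)$, or {\it loud}, of type $(\ell_k,1,c_k)$. The cells in the first $d_k$ time units of a block are quiet. The others alternate, beginning with a quiet one. A block thus has $4/p_k$ loud cells. The second quarter of a loud cell is called a {\it critical interval}.

With $E_0=S_0=0$, this defines $\la$, $E$ and $S$ on $[0,T]$, and $X=0$ at all cell boundaries. Put $\la=1$ after $T$. Let $J=(s,s']$ be a critical interval of stage $k$ and let $x\in\operatorname{supp}g_k$. By the position of the tents and \eqref{cell},
\begin{equation}\label{echo}
\text{$J-x$ lies in a quiet cell of the same block},\qquad X_{s-x}\ge2r_k,\qquad X_{s'-x}\le-2r_k .
\end{equation}

It remains to define $G$ beyond $1$. On $[0,T]$ let $K=S\wedge E$ and $F=S-G*K$. We check that $\dot F=\dot S-g*\dot K\ge0$ a.e. We have $\dot K\le3$ everywhere, and $\dot K\le3\theta_k$ on the quiet cells of stage $k$. In stage $k$, off the critical intervals,
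\[
g*\dot K\le3G(T_k)\le\theta_k/2\le\dot S .
\]
On a critical interval, \eqref{echo} and \eqref{P2} give
\[
g*\dot K\le3\theta_kp_k+3(G(T_k)-p_k)\le c_k=\dot S .
\]
Hence $0\le\dot F\le3$ and $F_T\le T<1$. Define
\[
G(1+t)=G(1)+(1-G(1))F_t\qquad\text{for }0\le t\le T,
\]
and let the hazard rate equal $1$ beyond $1+T$. Then $G$ has a density and a bounded hazard rate. The standard initial condition with $\nu_0=\del_1$ yields exactly this $F$ on $[0,T]$.

\subsection{A solution without reneging}

\begin{lemma}\label{lem:base}
The pair $(K,0)$ solves the FME on $[0,T]$. On every critical interval, $A(J)=S(J)$.
\end{lemma}

\begin{proof}
On a critical interval of stage $k$, $A(J)=\Pi(\ell_k)=S(J)$. Relations \eqref{F1} and \eqref{F3} are clear, so it remains to check \eqref{hall}.

Suppose first that $(s,t]$ lies in one cell of type $(\ell,\theta,c)$, so that $A(s,t]=\theta\Pi(t-s)$. Let $e$ be the length of its overlap with the second quarter. We have $\dot K=\theta c$ on that quarter and $\dot K\ge\theta/2$ elsewhere. For both kinds of cell, $c\ge\Pi(\ell)/\ell$ and $\pi[0,4\ell]\le1/2$. By convexity,
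\[
K(s,t]/\theta\ge ce+\tfrac12(t-s-e)\ge\Pi(e)+\pi[0,4\ell](t-s-e)\ge\Pi(t-s).
\]
Otherwise, let $t'>s$ be the left endpoint of the cell containing $t$. Since $K_{t'}=E_{t'}$ and $K_s\le E_s$,
\[
A(s,t]\le E(s,t']+A(t',t]\le K(s,t].\qedhere
\]
\end{proof}

\subsection{Amplification of a small loss}

\begin{lemma}\label{lem:amp}
Let $\eps=T_n$ for some $n>k_0$, and change the data by setting $\la=0$ on $[0,\eps]$. Every solution $(K',R')$ of the FME for the new data satisfies $R'_T\ge r_{k_0}-\eps$.
\end{lemma}

\begin{proof}
Let $\rho_t=R'_t+E_{t\wedge\eps}$, where $E$ refers to the original data. This function is nondecreasing, and $K'=S'\wedge(E-\rho)$. Write $\Del K=K'-K$ and $\Del S=S'-S=g*\Del K$. Since $|\Del K|\le|\Del S|\vee\rho$ and $G(T)\le1/6$,
\begin{equation}\label{rho}
\|\Del K\|_t\le\rho_t,\qquad\|\Del S\|_t\le\rho_t/6\qquad(t\le T).
\end{equation}
Stage $n$ contains a cell, so $\rho_{T_n}\ge E_{T_n}\ge r_n$. We show that $\rho_{T_{k+1}}\ge r_{k+1}$ implies $\rho_{T_k}\ge r_k$, for $k_0\le k<n$. This proves the lemma.

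Suppose instead that $\rho<r_k$ throughout stage $k$. Then $X'=E-\rho-S'$ differs from $X$ by less than $2r_k$ in this stage. Consequently,
\begin{equation}\label{phase}
\begin{aligned}
&K'=S',\quad K=S\quad\text{and}\quad|\Del K|\le\rho/6&&\text{where }X\ge2r_k,\\
&\Del K=-\rho&&\text{where }X\le-2r_k .
\end{aligned}
\end{equation}
Consider a block starting at time $\tau$, and a critical interval $J=(s,s']$ in it. On the closure of $J$ we have $X\ge2r_k$, so $K'=S'$ there. The change of data does not affect $A(J)$. Hence \eqref{hall} and Lemma \ref{lem:base} give
\[
R'(J)\ge A(J)-S'(J)=-\Del S(J)=\sum_{j\ge k_0}\int g_j(x)\big(\Del K_{s-x}-\Del K_{s'-x}\big)\,dx,
\]
where $\Del K=0$ at negative times. We estimate the terms separately.
\begin{itemize}
\item By \eqref{echo} and \eqref{phase}, the term $j=k$ is at least $p_k(\rho_\tau-\rho_{s'}/6)$.
\item By \eqref{rho}, a term with $j>k$ is at most $2p_j\rho_{s'}$ in absolute value.
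\item By \eqref{gk} and \eqref{rho}, a term with $j<k$ is at most $\|g_j(\cdot+\ell_k)-g_j\|_{L^1}\rho_{s'}\le8\ell_k\rho_{s'}/d_j$ in absolute value.
\end{itemize}
By \eqref{P1}, the terms with $j\ne k$ total at most $\frac{10}{127}p_k\rho_{s'}$ in absolute value. Therefore
\[
\rho(J)=R'(J)\ge p_k\big(\rho_\tau-\tfrac4{15}\rho_{s'}\big).
\]
If $\rho\le2\rho_\tau$ throughout the block, its $4/p_k$ critical intervals increase $\rho$ by at least $\frac{28}{15}\rho_\tau$. This is impossible, because $\rho_\tau>0$. So every block at least doubles $\rho$, and $\rho_{T_k}\ge2^{b_k}r_{k+1}\ge r_k$. This contradicts our supposition.
\end{proof}

\begin{proposition}\label{prop:unst}
If \eqref{P1} and \eqref{P2} hold, then $(G,\la,\pi)$ is unstable, with $c_*=r_{k_0}/2$.
\end{proposition}

\begin{proof}
Start the $N$-th system with an empty queue and with all servers busy at age $1$, their residual times being independent with the conditional law. Take Poisson arrivals of rate $N\la$ and i.i.d.\ patience times of law $\pi$. We modify these systems in two ways.

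First, add $\eps>0$ to every patience time. This leaves $E$ unchanged and decreases $A$, so $(K,0)$ still solves the FME on $[0,T]$. Condition (c) now holds. By Theorems \ref{thm:uniq} and \ref{thm:lln}, $\bar R^N_T\to0$ in probability.

Second, suppress the arrivals in $[0,\eps]$, where $\eps=T_n<c_*$. By Lemma \ref{lem:amp} and Theorem \ref{thm:lln}, $\p(\bar R^N_T\ge c_*)\to1$.

Since $\la\le1$, each modification changes $\al_t[0,x]$ by at most $\eps$. Let $\eps=\eps_N$ tend to zero sufficiently slowly. Then both sequences satisfy Assumption \ref{as:conv} with the original data, and they retain the two limiting properties. Proposition \ref{prop:conv} gives the two solutions of the FME.
\end{proof}

\subsection{Choice of parameters}\label{sec:par}

We now prove Theorem \ref{thm:cex}. In both parts we check \eqref{P1} and \eqref{P2} for large $k$, and then take $k_0$ large. We use the bound $c_k\ge\frac12\pi[0,\ell_k/2]$.

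\medskip\noindent
{\it Part 1.} Let $\psi(h)=\om(h)/(17h)$, which is nonincreasing. Since $\om$ is not Osgood, $\sum_{n\ge0}1/\psi(2^{-n})<\infty$. Put $d_k=128^{-k}$, and let $n_k$ be the least $n\ge0$ with $\psi(2^{-n})\ge1/d_k$. The sequence $n_k$ is nondecreasing, and
\[
\sum_kd_kn_k=\sum_{n\ge0}\ \sum_{k:\,d_k<1/\psi(2^{-n})}d_k\le2\sum_{n\ge0}\frac1{\psi(2^{-n})}<\infty .
\]
Take
\[
\ell_k=d_k^32^{-n_k},\qquad\theta_k=1,\qquad b_k=\log_2(1/\ell_{k+1})=21(k+1)+n_{k+1}.
\]
Then $\sum_kb_kd_k<\infty$ and $p_k=d_k^22^{-n_k}$. So \eqref{P1} holds, $p_k/d_k\to0$, and $\la\equiv1$.

Let $\hat G(t)=\sum_{k\ge1}\int_0^tg_k$, which dominates $G$ on $[0,1]$ for every choice of $k_0$. Since $\hat G(T_k)\downarrow0$, there is a probability measure $\pi$ on $(0,\infty)$ with $\pi[0,\ell_k/2]\ge6\hat G(T_k)$ for large $k$. Then $c_k\ge3G(T_k)$, and \eqref{P2} follows.

Finally, \eqref{gk} gives $\|g_k(\cdot+h)-g_k\|_{L^1}\le8(h\wedge\ell_k)/d_k$. Since $1/d_k\le\psi(h\wedge\ell_k)$, each of these bounds is at most $8\om(h)/17$. They increase by a factor of at least $128$ as long as $\ell_k\ge h$, and decrease by such a factor once $\ell_k<h$. Their sum is thus at most $\frac{16}{17}\cdot\frac{128}{127}\,\om(h)\le\om(h)$, as required.

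\medskip\noindent
{\it Part 2.} Take
\[
d_k=2^{-k^2},\qquad\ell_k=2^{-2^k},\qquad\theta_k=1\wedge\frac{c_k}{6p_k},\qquad b_k=2^{k+2}.
\]
Then $p_k=2^{k^2}\ell_k$ and $\ell_{k+1}=\ell_k^2$. Also $c_k\ge\ell_k^\beta/8$ for large $k$. The factor $2^{k^2}$ is eventually smaller than any negative power of $\ell_k$, and $\beta<2$. So, for large $k$,
\[
\theta_k\ge\ell_k,\qquad\theta_k\ge12p_k,\qquad c_k\ge12p_{k+1}.
\]
If $\beta<1$, then $\theta_k=1$ for large $k$, and $\la\equiv1$.

We have $2^{b_k}=\ell_{k+1}^{-2}\ge r_k/r_{k+1}$ and $T_k=O(2^{k-k^2})$, so \eqref{P1} holds. Moreover, $d_k\le T_k<d_{k-1}/2$ for large $k$, so $G(T_k)=\sum_{j\ge k}p_j$. Hence $6G(T_k)\le12p_k\le\theta_k$, and
\[
3\theta_kp_k+3(G(T_k)-p_k)\le c_k/2+6p_{k+1}\le c_k .
\]
The other two conditions in \eqref{P2} are clear.

The tents of $g_k$ have height $64\cdot4^{k^2}\ell_k$ and half-width $\ell_k/4$. So the H\"older norm of $g_k$ of order $\beta'<1$ is $O(4^{k^2}\ell_k^{1-\beta'})$, which is summable in $k$. Together with Proposition \ref{prop:unst}, this completes the proof of Theorem \ref{thm:cex}. \qed

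\end{document}
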